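\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title[A SHORT PROOF FOR LAMINATED CURRENTS]{A SHORT PROOF THAT WEAKLY DIRECTED CLOSED CURRENTS ARE DIRECTED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Forn\ae ss, Wang and Wold on laminated currents. It rests on Harnack's inequality and one explicit cutoff function.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be the unit disc. Consider pairwise disjoint graphs $V_\alpha=\{w=f_\alpha(z)\}$, $\alpha\in A$, of holomorphic functions $f_\alpha:\Delta\to\Delta$, labelled so that $f_\alpha(0)=\alpha$. Assume that their union $K$ is closed in $\Delta^2$. Then $A$ is closed in $\Delta$.

A positive closed $(1,1)$ current $T$ on $\Delta^2$ with support in $K$ can be asked to follow the graphs in an infinitesimal or in an integrated sense, see \cite{FS,FWW}. Since $T$ has measure coefficients, it acts on continuous forms with compact support, and only their values on $K$ matter.

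\begin{definition}
The current $T$ is weakly directed if $\lambda\wedge T=0$ whenever $\lambda$ is a continuous $(1,0)$ form whose value at each point $(z,f_\alpha(z))$ is a nonzero multiple of $dw-f_\alpha'(z)dz$.
\end{definition}

\begin{definition}
The current $T$ is directed if $T=\int_A[V_\alpha]\,d\mu(\alpha)$ for some positive measure $\mu$ on $A$, where $[V_\alpha]$ denotes integration over $V_\alpha$.
\end{definition}

We give a new proof of the following result of Forn\ae ss, Wang and Wold \cite{FWW}. They also assume that $T$ extends to a neighborhood of $\overline\Delta^2$, which we will not need.

\begin{main}
A positive closed $(1,1)$ current on $\Delta^2$ with support in $K$ is weakly directed if and only if it is directed.
\end{main}

For smooth laminations this is due to Sullivan \cite{Su}. His strategy, which we also follow, is to show that $T$ stays closed when multiplied by functions that are constant on the graphs. In general such functions are not smooth and have to be approximated. Dujardin \cite{Du} did this with $L^p$ control of the derivatives along the graphs, and settled the case where $T$ is dominated by a directed current. In \cite{FWW} uniform control is obtained. There the lamination is first extended by S\l odkowski's theorem \cite{Sl}. Functions are then built on a grid of moving quadrilaterals and glued together, and the proof ends with a disintegration of measures.

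Our argument uses no extension, grid, gluing or disintegration. We approximate only the characteristic function of a compact family of graphs, and only pointwise, and for this a single formula suffices, namely (\ref{cutoff}) below.

The estimates of Section 2 are known, and we prove them for completeness. The cutoff on a $\log\log$ scale is the classical device behind Osgood's uniqueness criterion \cite{Os}, and the use of an $\ell^N$ norm as a smooth maximum is standard. What we add is their combination, which treats any number of graphs at once with no loss in the derivative. A related uniqueness theorem, for the continuity equation of an Osgood vector field, was proved by Ambrosio and Bernard \cite{AB} from Smirnov's decomposition of normal currents. No such decomposition is used here.

The last section comments on the hypotheses and on higher dimension.

\section{Preliminary estimates for distances between graphs}

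For $\alpha\in A$ set
$$
h_\alpha(z,w)=\log\frac{2}{|w-f_\alpha(z)|}.
$$
This is a continuous map $\Delta^2\to(0,\infty]$, infinite on $V_\alpha$ and smooth elsewhere. Because the graphs are disjoint, \emph{$h_\alpha$ is a positive harmonic function on every other graph}. This observation appears in \cite[\S 1.1]{Du}.

Define the slope $p:K\to\mathbb C$ by $p(z,f_\beta(z))=f_\beta'(z)$, and let
$$
D=\frac{\partial}{\partial z}+p\,\frac{\partial}{\partial w}\qquad\mbox{on }K.
$$
For a smooth function $\phi$ we have $(D\phi)(z,f_\beta(z))=\frac{\partial}{\partial z}[\phi(z,f_\beta(z))]$. The first lemma is a form of the slope estimate \cite[Corollary 1]{FWW}.

\begin{lemma}\label{slope}
On $K\setminus V_\alpha$ we have $|Dh_\alpha|\le h_\alpha/(1-|z|)$.
\end{lemma}

\begin{proof}
Let $\beta\ne\alpha$ and $u(z)=h_\alpha(z,f_\beta(z))$. As $u$ is positive and harmonic, for $0<\rho<1-|z|$ we get
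$$
\left|\frac{\partial u}{\partial z}(z)\right|
=\left|\frac1{2\pi\rho}\int_0^{2\pi}u(z+\rho e^{it})e^{-it}\,dt\right|\le\frac{u(z)}{\rho}.
$$
Let $\rho\to1-|z|$.
\end{proof}

The second is the continuity statement in the $\lambda$-lemma of \cite{MSS}.

\begin{lemma}\label{homeo}
The map $F(z,\alpha)=(z,f_\alpha(z))$ is a homeomorphism from $\Delta\times A$ onto $K$, and $p$ is continuous.
\end{lemma}

\begin{proof}
For $|z|\le r<1$ and $C=\frac{1+r}{1-r}$, Harnack's inequality for the same function $u$ reads
$$
\frac1C\log\frac2{|\alpha-\beta|}\le\log\frac2{|f_\alpha(z)-f_\beta(z)|}\le C\log\frac2{|\alpha-\beta|}.
$$
By the left inequality, $f_\beta\to f_\alpha$ locally uniformly as $\beta\to\alpha$, and hence also $f'_\beta\to f'_\alpha$. So $F$ and $p\circ F$ are continuous. If $F(z_k,\beta_k)\to F(z,\alpha)$, then $z_k\to z$ and $f_{\beta_k}(z_k)-f_\alpha(z_k)\to0$, so $\beta_k\to\alpha$ by the right inequality. Thus the inverse of the bijection $F$ is continuous too.
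\end{proof}

\section{Approximation for compact families of graphs}

For $E\subset A$ write $K_E=F(\Delta\times E)$ for the union of the graphs $V_\alpha$, $\alpha\in E$.

\begin{proposition}\label{approx}
Let $E\subset A$ be compact and let $0<r<1$. There are smooth functions $\chi_n:\Delta^2\to[0,1]$ such that, on $K\cap\{|z|\le r\}$,
$$
\chi_n\to\mathbf 1_{K_E}\ \mbox{ pointwise}\qquad\mbox{and}\qquad|D\chi_n|\le\frac{2}{n(1-r)}.
$$
\end{proposition}

\begin{proof}
We may assume $E\neq\emptyset$. Fix a smooth $\theta:\mathbb R\to[0,1]$ with $\theta(t)=0$ for $t\le1$, $\theta(t)=1$ for $t\ge2$ and $|\theta'|\le2$, and put $\theta(\infty)=1$.

The set $L=K_E\cap\{|z|\le r\}$ is compact by Lemma \ref{homeo}. Given $n$, it is covered by the open sets $\{h_\alpha>e^{2n}\}$, $\alpha\in E$. Choose a finite subcover, given by $\alpha_1,\dots,\alpha_N\in E$, and define
\begin{equation}\label{cutoff}
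\chi_n=\theta\left(\frac{\log S}{nN}\right),\qquad\mbox{where}\quad S=h_{\alpha_1}^N+\dots+h_{\alpha_N}^N.
\end{equation}

On the open set $\bigcup_j\{h_{\alpha_j}>e^{2n}\}$ we have $S>e^{2nN}$, and so $\chi_n=1$. This set contains $L$ and the graphs $V_{\alpha_j}$. Off these $N$ graphs $S$ is smooth and positive. Hence $\chi_n$ is smooth on $\Delta^2$ and equals $1$ on $L$.

If $(z,w)\notin K_E$, then $w$ lies outside the compact set $\{f_\alpha(z);\alpha\in E\}$, so $M=\sup_{\alpha\in E}h_\alpha(z,w)$ is finite. Then $S(z,w)\le NM^N\le(2M)^N$, and $\chi_n(z,w)=0$ as soon as $n\ge\log(2M)$. This proves the pointwise convergence.

Finally, $D\chi_n=0$ on the graphs $V_{\alpha_j}$. At the other points of $K\cap\{|z|\le r\}$, Lemma \ref{slope} gives
$$
|DS|\le N\sum_jh_{\alpha_j}^{N-1}|Dh_{\alpha_j}|\le\frac{NS}{1-r},
\qquad\mbox{so}\qquad
|D\chi_n|\le\frac{2|DS|}{nNS}\le\frac2{n(1-r)}.\qedhere
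$$
\end{proof}

\section{Proof of the main theorem}

Let $T$ be directed. The formula $T=\int[V_\alpha]\,d\mu$ extends by uniform approximation to continuous forms with compact support. If $\lambda$ is as in Definition 1 and $\gamma$ is a test $1$-form, then $\lambda\wedge\gamma$ restricts to zero on every graph. So $\langle T,\lambda\wedge\gamma\rangle=0$, and $T$ is weakly directed.

\medskip

Now let $T$ be weakly directed. Extend $p$ continuously to $\Delta^2$ by Tietze's theorem and take $\lambda=dw-p\,dz$. Then $\lambda\wedge T=0$, and $\bar\lambda\wedge T=0$ since $T$ is real. Let $m$ be area measure on $\Delta$, and let
$$
\nu=T\wedge\tfrac i2\,dz\wedge d\bar z.
$$
This is a positive measure carried by $K$ and finite on compact sets.

\medskip

\emph{Step 1: we pass from $T$ to $\nu$.} In the frame $dz,d\bar z,\lambda,\bar\lambda$, a test $2$-form can be written
$$
\omega=a\,\tfrac i2\,dz\wedge d\bar z+\lambda\wedge\gamma_1+\bar\lambda\wedge\gamma_2,
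$$
with $a,\gamma_1,\gamma_2$ continuous and compactly supported. Both $T$ and $[V_\alpha]$ annihilate the last two terms, so
\begin{equation}\label{rep}
\langle T,\omega\rangle=\int a\,d\nu,\qquad\int_{V_\alpha}\omega=\int_\Delta a(z,f_\alpha(z))\,dm(z).
\end{equation}
For the exact form $\omega=\frac i2\,d\phi\wedge d\bar z$, substituting $dw=p\,dz+\lambda$ and its conjugate gives $a=D\phi$ on $K$. Since $T$ is closed,
\begin{equation}\label{closed}
\int D\phi\,d\nu=0\qquad\mbox{for all }\phi\in\mathcal C_c^\infty(\Delta^2).
\end{equation}

\medskip

\emph{Step 2: we restrict to a compact family of graphs.} Let $E\subset A$ be compact, and let $\varphi\in\mathcal C_c^\infty(\Delta)$ be real with support in $\{|z|\le r\}$, $0<r<1$. Choose $\eta\in\mathcal C_c^\infty(\Delta^2)$ equal to $1$ near the compact set $K_E\cap\{|z|\le r\}$, and put $\phi(z,w)=\varphi(z)\eta(z,w)$. Then $D\phi=\partial\varphi/\partial z$ on $K_E$. With $\chi_n$ from Proposition \ref{approx}, apply (\ref{closed}) to $\chi_n\phi$:
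$$
\int\chi_n\,D\phi\,d\nu+\int\phi\,D\chi_n\,d\nu=0.
$$
The second integral is $O(1/n)$. By dominated convergence in the first,
\begin{equation}\label{key}
\int_{K_E}\frac{\partial\varphi}{\partial z}(z)\,d\nu(z,w)=0.
\end{equation}

\medskip

\emph{Step 3: $\nu$ is a product measure.} For compact $E$, consider the locally finite measure $B\mapsto\nu(F(B\times E))$ on $\Delta$. The real and imaginary parts of (\ref{key}) say that both of its partial derivatives vanish as distributions. It is therefore a constant multiple of $m$.

Let $B_0=\{|z|\le\frac12\}$, and for Borel sets $E\subset A$ define
$$
\mu(E)=\frac{\nu(F(B_0\times E))}{m(B_0)}.
$$
This is a positive measure on $A$, finite on compact sets, and we have just shown that
$$
\nu(F(B\times E))=m(B)\,\mu(E)\qquad\mbox{for all compact }B\subset\Delta,\ E\subset A.
$$
These rectangles are stable under intersection, generate the Borel sets of $\Delta\times A$, and include an exhausting sequence of finite measure. Hence $\nu=F_*(m\times\mu)$. By (\ref{rep}) and Fubini's theorem, every test form $\omega$ satisfies
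$$
\langle T,\omega\rangle=\int_A\int_\Delta a(z,f_\alpha(z))\,dm(z)\,d\mu(\alpha)=\int_A\left(\int_{V_\alpha}\omega\right)d\mu(\alpha).
$$
So $T$ is directed. \hfill$\square$

\section{Two Remarks}

Positivity served only to make $T$ a real current with measure coefficients and to give $\mu$ its sign. The same argument therefore represents any real closed weakly directed $(1,1)$ current of order zero supported on $K$, with $\mu$ a signed Radon measure. If $T$ is positive and extends past $\overline\Delta^2$, as in \cite{FWW}, then $\mu(A)=\nu(K)/\pi$ is finite.

\medskip

The dimension enters only through the harmonicity used in Section 2. For curves in $\mathbb C^3$ the theorem is false: a counterexample in \cite{FWW} is given by the graphs of $f_t(z)=((z-t)^2,(z-t)^3)$. One can see Lemma \ref{slope} fail there. For small $t>0$ let $u_t=\log(2/\|f_t-f_{-t}\|)$. The distance $\|f_t-f_{-t}\|$ is $2t^3$ at $z=0$ and is asymptotic to $4t^2$ at $z=t$. Hence $u_t(0)/u_t(t)\to3/2$ as $t\to0$, whereas a uniform bound on the gradient of $\log u_t$ would force the limit $1$.

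\begin{thebibliography}{9}

\bibitem{AB} L. Ambrosio and P. Bernard, \emph{Uniqueness of signed measures solving the continuity equation for Osgood vector fields}, Rend. Lincei Mat. Appl. 19 (2008), 237--245.

\bibitem{Du} R. Dujardin, \emph{Approximation des fonctions lisses sur certaines laminations}, Indiana Univ. Math. J. 55 (2006), 579--592; arXiv:math/0502229.

\bibitem{FS} J. E. Forn\ae ss and N. Sibony, \emph{Harmonic currents of finite energy and laminations}, Geom. Funct. Anal. 15 (2005), 962--1003.

\bibitem{FWW} J. E. Forn\ae ss, Y. Wang and E. F. Wold, \emph{Laminated currents}, Ergodic Theory Dynam. Systems 28 (2008), 1465--1478; arXiv:math/0703244.

\bibitem{MSS} R. Ma\~n\'e, P. Sad and D. Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 193--217.

\bibitem{Os} W. F. Osgood, \emph{Beweis der Existenz einer L\"osung der Differentialgleichung $dy/dx=f(x,y)$ ohne Hinzunahme der Cauchy-Lipschitz'schen Bedingung}, Monatsh. Math. Phys. 9 (1898), 331--345.

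\bibitem{Sl} Z. S\l odkowski, \emph{Holomorphic motions and polynomial hulls}, Proc. Amer. Math. Soc. 111 (1991), 347--355.

\bibitem{Su} D. Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. 36 (1976), 225--255.

\end{thebibliography}

\end{document}
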